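\documentclass[a4paper, numbers=endperiod]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lra}{\longrightarrow}

\title{Characteristic classes of bundles with fibre a product of two spheres: a proof by gluing}
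\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let \(n\) be odd.
  We give a short proof of McGarry-Furriol's theorem that a non-zero rational characteristic class of oriented \(S^n\times S^n\)-fibrations stays non-zero on smooth bundles.
  We glue together the classifying spaces of two groups of generalised Dehn twists, and show that the result has the rational cohomology of a finite cover of the classifying space for fibrations.
  The theorem then follows by transfer.
  The proof uses no algebraic models, and it does not require knowing what the characteristic classes are.
\end{abstract}

\tableofcontents

\section{Introduction}

We compare the rational characteristic classes of smooth bundles with those of fibrations, when the fibre is
\[
  M=S^n\times S^n .
\]
Throughout, \(n\ge1\) is odd.
We write \(\Diff^+(M)\) for the group of orientation-preserving diffeomorphisms of \(M\) with the smooth topology, and \(\aut^+(M)\) for the monoid of orientation-preserving self homotopy equivalences with the compact-open topology.

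The spaces \(\B\Diff^+(M)\) and \(\B\aut^+(M)\) classify smooth oriented \(M\)-bundles and oriented \(M\)-fibrations, so their cohomology rings are the corresponding rings of characteristic classes.
Forgetting the bundle structure defines a map from the first space to the second.
Our purpose is to give a new proof of the main result of~\cite{MF}.

\begin{theorem}[McGarry-Furriol]\label{thm:main}
  For every odd \(n\), the homomorphism
  \[
    \HH^*(\B\aut^+(S^n\times S^n);\QQ)\lra \HH^*(\B\Diff^+(S^n\times S^n);\QQ)
  \]
  is injective.
\end{theorem}

We deduce it from a statement about spaces.
For a subgroup \(K\) of \(\EE=\pi_0\aut^+(M)\), let \(\aut_K(M)\) be the union of the path components that belong to \(K\).
Up to homotopy, \(\B\aut_K(M)\) is the cover of \(\B\aut^+(M)\) with fundamental group \(K\).

\begin{theorem}\label{thm:space}
  There are a subgroup \(F\le\EE\) of finite index, a space \(X\), and a commutative square
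  \[
    \begin{tikzcd}
      X \ar[r] \ar[d,"\varphi"'] & \B\Diff^+(M) \ar[d] \\
      \B\aut_F(M) \ar[r] & \B\aut^+(M)
    \end{tikzcd}
  \]
  such that \(\varphi\) induces an isomorphism on cohomology with coefficients in every local system of rational vector spaces on \(\B\aut_F(M)\).
\end{theorem}

The proof has three steps.
\begin{enumerate}[label=(\roman*)]
  \item Killing the Pontryagin classes turns \(\SO(n+1)\) into a group \(U\) that is rationally an \(n\)-sphere. The product \(U\times U\) acts smoothly on \(M\), and it has the rational homotopy groups of the identity component of \(\aut^+(M)\).
  \item This action extends in two ways to a group \(G\) of generalised Dehn twists, with \(\pi_0G\cong\ZZ\) and the same higher rational homotopy groups as \(U\times U\).
  \item The two resulting twists freely generate a subgroup \(F\le\EE\) of finite index. So we can take \(X\) to be two copies of \(\B G\) glued along \(\B(U\times U)\).
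\end{enumerate}

\paragraph{Relation to other results}
Berglund--Zeman~\cite{BZ} computed the domain of the map in Theorem~\ref{thm:main} in terms of modular forms.
Their computation shows that the theorem produces non-zero classes in arbitrarily high degrees, but our proof does not use it.
The case \(n=1\), in which the map is an isomorphism, was studied by Morita~\cite{Morita}.

For general \(n\), the only earlier proofs that we know are the two in~\cite[\S\S8--9]{MF}.
Both start from an equivariant retraction of the cohomology of the Torelli space onto a polynomial ring of Euler classes.
The main work there is to establish equivariance.
This is done by constructing dg Lie algebra models for the classifying space of \(C^\infty(S^n,\SO(n+1))\rtimes\SO(n+1)\), for its map to the classifying space for fibrations, and for its monodromy action.
A separate argument handles signed permutation matrices.

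We take from~\cite[\S\S7--8]{MF} the idea of using this semidirect product once for each factor of \(M\).
The individual twists are classical; see~\cite[Lemma~5]{Wall}.
The passage from \(\SO(n+1)\) to \(U\) is the familiar way of killing characteristic classes, as in the definition of the string group.
Our contribution is to notice that, after this replacement, the twist groups are rationally equivalent to submonoids of \(\aut^+(M)\), and that two of them can be glued.
No retraction then has to be constructed, and no action on the cohomology of a Torelli space has to be identified.

The argument also gives injectivity on all covers (Corollary~\ref{cor:covers}).
We do not revisit the other results of~\cite{MF}, which concern explicit detecting bundles and the Torelli spaces of products of more than two spheres.

\section{Classifying spaces and their covers}\label{sec:classifying}

In this section, we record three standard facts about classifying spaces.
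We work with compactly generated spaces.
For a group-like topological monoid \(H\), we take \(\B H\) to be the realisation of the nerve of the singular simplicial monoid \(\operatorname{Sing}H\).
This is a connected CW complex, functorial in \(H\), with \(\pi_{k+1}\B H\cong\pi_kH\).

\begin{definition}
  A homomorphism of group-like topological monoids is a \emph{\(\QQ\)-equivalence} if it induces a bijection on \(\pi_0\) and an isomorphism on \(\pi_k(-)\otimes\QQ\) for all \(k\ge1\).
\end{definition}

\begin{lemma}\label{lem:Qequiv}
  If \(H\to H'\) is a \(\QQ\)-equivalence, then \(\B H\to\B H'\) induces an isomorphism on cohomology with coefficients in any local system \(V\) of rational vector spaces on \(\B H'\).
\end{lemma}
\begin{proof}
  The two spaces have the same fundamental group \(\pi\).
  The map of universal covers is an isomorphism on rational homotopy groups, hence on rational homology by the Whitehead--Serre theorem~\cite[Theorem~8.6]{FHT}.
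  On rational chains it is thus a quasi-isomorphism of non-negatively graded complexes of free \(\QQ[\pi]\)-modules, and so a chain homotopy equivalence.
  Now apply \(\operatorname{Hom}_{\QQ[\pi]}(-,V)\).
\end{proof}

We write \(\aut_{\id}(M)\) for the identity component of \(\aut^+(M)\).

\begin{lemma}\label{lem:pushout}
  If \(F\le\EE\) is freely generated by \(\alpha_1\) and \(\alpha_2\), then
  \[
    \begin{tikzcd}
      \B\aut_{\id}(M) \ar[r] \ar[d] & \B\aut_{\langle\alpha_2\rangle}(M) \ar[d] \\
      \B\aut_{\langle\alpha_1\rangle}(M) \ar[r] & \B\aut_F(M)
    \end{tikzcd}
  \]
  is a homotopy pushout square.
\end{lemma}
\begin{proof}
  The maps \(\B\aut_K(M)\to\B K\) form a commutative cube, with the given square on top and the square of \(\B\{1\}\), \(\B\langle\alpha_1\rangle\), \(\B\langle\alpha_2\rangle\), \(\B F\) at the bottom.
  The bottom face is a homotopy pushout, since it presents \(\B F\) as a wedge of two circles.
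  The four side faces are homotopy pullbacks, since every vertical map has homotopy fibre \(\B\aut_{\id}(M)\).
  The top face of any such cube is a homotopy pushout~\cite[Theorem~25]{Mather}.
  In the case at hand, this just says that a fibration over a wedge of two circles is obtained by gluing its restrictions to the circles along a fibre.
\end{proof}

\begin{lemma}\label{lem:Kan}
  Let \(H\) be a topological group and let \(g\colon Y\to\B H\) be a based map from a path-connected space.
  There are a topological group \(U\) and a continuous homomorphism \(\rho\colon U\to H\) such that \(\rho\) is a fibration and \(\B\rho\) is weakly equivalent to \(g\).
\end{lemma}
\begin{proof}
  Kan's loop group functor \(\mathbb{G}\), from reduced simplicial sets to simplicial groups, is left adjoint to the classifying complex functor \(\overline{W}\), and the unit of this adjunction is a weak equivalence~\cite[\S V.6]{GJ}.
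  Represent \(g\) by a map \(Z\to\overline{W}\operatorname{Sing}H\) with \(Z\) reduced.
  By adjunction we get a continuous homomorphism \(\rho_0\colon|\mathbb{G}Z|\to H\) such that \(\B\rho_0\) is weakly equivalent to \(g\).
  To make it a fibration, let \(U\) be the group of pairs \((z,\gamma)\in|\mathbb{G}Z|\times H^{[0,1]}\) with \(\gamma(0)=\rho_0(z)\), multiplied pointwise, and put \(\rho(z,\gamma)=\gamma(1)\).
\end{proof}

\section{Self homotopy equivalences of a product of spheres}\label{sec:aut}

In this section, we prove the two facts about \(\aut^+(M)\) that we need.
They are well known; compare~\cite{BZ}.

Fix a point \(s\in S^n\).
We identify \(\HH_n(M;\ZZ)\) with \(\ZZ^2\) using the classes of \(S^n\times\{s\}\) and \(\{s\}\times S^n\).
As \(n\) is odd, the cohomology of \(M\) is an exterior algebra, so the degree of a self-map is its determinant on \(\HH_n(M;\ZZ)\).
The action on homology is therefore a homomorphism
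\[
  h\colon\EE\lra\SL_2(\ZZ).
\]

\begin{lemma}\label{lem:aut}
  The kernel of \(h\) is finite, and evaluation at \((s,s)\) is a map
  \[
    \ev\colon\aut_{\id}(M)\lra M
  \]
  that induces an isomorphism on \(\pi_k(-)\otimes\QQ\) for all \(k\ge1\).
\end{lemma}
\begin{proof}
  Let \(L=K(\ZZ^2,n)\), and let \(\iota\colon M\to L\) induce the identity on \(\HH_n\).
  The homotopy fibre \(\Phi\) of \(\iota\) is simply connected.
  Its homotopy groups are finite, because \(\pi_kS^n\) is finite for \(k>n\) when \(n\) is odd~\cite{Serre}.
  Consider the commutative square
  \[
    \begin{tikzcd}
      \map(M,M) \ar[r,"\iota_*"] \ar[d,"\ev"'] & \map(M,L) \ar[d,"\ev"] \\
      M \ar[r,"\iota"] & L.
    \end{tikzcd}
  \]
  The homotopy fibre of \(\iota_*\) over \(\iota\) is the space of sections of a fibration over \(M\) with fibre \(\Phi\).
  It has finitely many path components, each with finite homotopy groups.
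  This follows by induction over the cells of \(M\): when a \(d\)-cell is attached, restriction of sections is a fibration whose non-empty fibres are equivalent to \(\Omega^d\Phi\).

  A self-map \(f\) that induces the identity on \(\HH_n\) satisfies \(\iota f\simeq\iota\).
  Hence there are only finitely many homotopy classes of such maps, and \(\ker h\) is finite.

  It also follows that, with \(\id_M\) as the base point, both horizontal maps are isomorphisms on \(\pi_k(-)\otimes\QQ\) for \(k\ge1\).
  On \(\pi_k\), the right-hand map is the restriction
  \[
    \HH^{n-k}(M;\ZZ^2)\lra\HH^{n-k}(\mathrm{pt};\ZZ^2),
  \]
  which is an isomorphism for \(k\ge1\) because \(M\) is \((n-1)\)-connected.
  The statement about the left-hand map follows.
\end{proof}

\section{Generalised Dehn twists without Pontryagin classes}\label{sec:twists}

In this section, we construct the groups \(U\) and \(G\) and compare them with submonoids of \(\aut^+(M)\).

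\begin{lemma}\label{lem:U}
  There are a path-connected topological group \(U\) and a continuous homomorphism \(\rho\colon U\to\SO(n+1)\) with the following properties.
  \begin{enumerate}[label=(\roman*)]
    \item The map \(\rho\) is a fibration.
    \item The orbit map \(o\colon U\to S^n\), \(o(u)=\rho(u)s\), induces an isomorphism on \(\pi_k(-)\otimes\QQ\) for all \(k\ge1\).
    \item There is a map \(t\colon S^n\to U\) such that \(o\circ t\) has degree \(2\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write \(n+1=2m\).
  The ring \(\HH^*(\B\SO(2m);\QQ)\) is polynomial on the Pontryagin classes \(p_1,\dots,p_{m-1}\) and the Euler class, which has degree \(n+1\).
  These classes therefore define a rational homotopy equivalence from \(\B\SO(2m)\) to a product of Eilenberg--MacLane spaces.
  Let \(Y\) be the homotopy fibre of
  \[
    (p_1,\dots,p_{m-1})\colon\B\SO(2m)\lra\prod_{j=1}^{m-1}K(\ZZ,4j).
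  \]
  Then \(Y\) is simply connected, and \(\pi_*(Y)\otimes\QQ\) is one-dimensional, concentrated in degree \(n+1\).
  Apply Lemma~\ref{lem:Kan} to \(Y\to\B\SO(2m)\).
  This gives \(U\) and \(\rho\) satisfying~(i), with \(U\) path-connected and \(\pi_*(U)\otimes\QQ\) one-dimensional, concentrated in degree \(n\).

  The tangent bundle of \(S^{n+1}\) is stably trivial, so its Pontryagin classes vanish and its classifying map lifts to \(Y\).
  Equivalently, its clutching function \(S^n\to\SO(n+1)\) lifts to a map \(t\colon S^n\to U\).
  Up to sign, the degree of \(o\circ t\) is the Euler number of \(S^{n+1}\), which is \(2\); see~\cite[\S23]{Steenrod}.
  Replacing \(t\) by its pointwise inverse if necessary, we obtain~(iii).

  The rational homotopy of \(S^n\) is also one-dimensional and concentrated in degree \(n\).
  So (iii) implies~(ii).
\end{proof}

From now on \(U\) acts on \(S^n\) through \(\rho\), and we omit \(\rho\) from the notation for this action.

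Let \(C\) be the group, under pointwise multiplication, of continuous maps \(f\colon S^n\to U\) such that \(\rho\circ f\) is smooth and \(f\) is homotopic to an integer power of \(t\).
We topologise it as an open subgroup of the fibre product
\[
  \map(S^n,U)\times_{\map(S^n,\SO(n+1))}C^\infty(S^n,\SO(n+1)).
\]
The inclusion of smooth maps into continuous maps is a weak equivalence, and \(\rho\) is a fibration.
Hence the projection from this fibre product to \(\map(S^n,U)\) is a weak equivalence.
In particular, we may assume that \(t\in C\).

As a space, \(\map(S^n,U)\) is the product \(U\times\Omega^nU\), the first factor consisting of the constant maps.
The class of \(t\) in \(\pi_nU\) has infinite order by Lemma~\ref{lem:U}(iii).
Therefore
\begin{equation}\label{eq:piC}
  \pi_0C=\langle[t]\rangle\cong\ZZ,
  \qquad
  \pi_kC\cong\pi_kU\oplus\pi_{n+k}U\quad\text{for }k\ge1.
\end{equation}

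\begin{definition}
  Let \(G=C\rtimes U\) be the space \(C\times U\) with the multiplication
  \[
    (f,u)(f',u')=\bigl(y\mapsto f(u'y)f'(y),\ uu'\bigr).
  \]
  Define continuous homomorphisms \(\delta_1,\delta_2\colon G\to\Diff^+(M)\) by
  \[
    \delta_1(f,u)(x,y)=(f(y)x,\,uy),
    \qquad
    \delta_2(f,u)(x,y)=(ux,\,f(x)y).
  \]
\end{definition}

The multiplication is well defined because \(u'\) acts on \(S^n\) by a rotation, which is smooth and homotopic to the identity.

Regarding elements of \(U\) as constant maps, define homomorphisms \(j_1,j_2\colon U\times U\to G\) by \(j_1(u,v)=(u,v)\) and \(j_2(u,v)=(v,u)\).
Then the square
\begin{equation}\label{eq:square}
  \begin{tikzcd}
    U\times U \ar[r,"j_2"] \ar[d,"j_1"'] & G \ar[d,"\delta_2"] \\
    G \ar[r,"\delta_1"] & \Diff^+(M)
  \end{tikzcd}
\end{equation}
commutes.
Indeed, both composites are the product action \(\chi\), given by \(\chi(u,v)(x,y)=(ux,vy)\).

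Let \(\alpha_i\in\EE\) be the homotopy class of \(\delta_i(t,1)\).
The map \(\delta_1(t,1)\) sends \((x,s)\) to \((t(s)x,s)\) and \((s,y)\) to \((o(t(y)),y)\).
By Lemma~\ref{lem:U}(iii) and symmetry,
\begin{equation}\label{eq:matrices}
  h(\alpha_1)=\begin{pmatrix}1&2\\0&1\end{pmatrix},
  \qquad
  h(\alpha_2)=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:equivalences}
  The homomorphisms
  \[
    \chi\colon U\times U\lra\aut_{\id}(M)
    \qquad\text{and}\qquad
    \delta_i\colon G\lra\aut_{\langle\alpha_i\rangle}(M)\quad(i=1,2)
  \]
  are \(\QQ\)-equivalences.
\end{proposition}
\begin{proof}
  The source and target of \(\chi\) are path-connected, and \(\ev\circ\chi=o\times o\).
  So \(\chi\) is a \(\QQ\)-equivalence by Lemmas~\ref{lem:aut} and~\ref{lem:U}(ii).

  For \(k\ge1\) we have \(\pi_{n+k}U\otimes\QQ=0\).
  By~\eqref{eq:piC}, the map \(j_i\) is therefore an isomorphism on \(\pi_k(-)\otimes\QQ\).
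  Since \(\delta_ij_i=\chi\), so is \(\delta_i\).
  Finally, \(\pi_0G\) is infinite cyclic and generated by \((t,1)\), whose image \(\alpha_i\) has infinite order by~\eqref{eq:matrices}.
  Thus \(\delta_i\) is a bijection on \(\pi_0\).
\end{proof}

\section{Gluing and injectivity}\label{sec:gluing}

In this section, we prove Theorems~\ref{thm:space} and~\ref{thm:main}.
We use the classical theorem of Sanov~\cite{Sanov} that the two matrices in~\eqref{eq:matrices} freely generate a subgroup of index \(12\) in \(\SL_2(\ZZ)\).

\begin{proof}[Proof of Theorem~\ref{thm:space}]
  Let \(F\le\EE\) be the subgroup generated by \(\alpha_1\) and \(\alpha_2\).
  It is free on these elements, because \(h(F)\) is free on their images.
  It has finite index, because \(h(F)\) has finite index in \(\SL_2(\ZZ)\) and \(\ker h\) is finite by Lemma~\ref{lem:aut}.

  Let \(X\) and \(X'\) be the double mapping cylinders of the top and bottom rows of the commutative diagram
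  \[
    \begin{tikzcd}
      \B G \ar[d,"\B\delta_1"'] & \B(U\times U) \ar[l,"\B j_1"'] \ar[r,"\B j_2"] \ar[d,"\B\chi"] & \B G \ar[d,"\B\delta_2"] \\
      \B\aut_{\langle\alpha_1\rangle}(M) & \B\aut_{\id}(M) \ar[l] \ar[r] & \B\aut_{\langle\alpha_2\rangle}(M).
    \end{tikzcd}
  \]
  Define \(\varphi\) as the composite \(X\to X'\to\B\aut_F(M)\).
  The second map is a weak equivalence by Lemma~\ref{lem:pushout}.

  Let \(V\) be a local system of rational vector spaces on \(\B\aut_F(M)\).
  By Proposition~\ref{prop:equivalences} and Lemma~\ref{lem:Qequiv}, the three vertical maps induce isomorphisms on cohomology with coefficients in \(V\).
  By the Mayer--Vietoris sequence and the five lemma, so does \(X\to X'\), and hence so does \(\varphi\).

  The square~\eqref{eq:square} defines a map \(X\to\B\Diff^+(M)\).
  The two resulting maps \(X\to\B\aut^+(M)\) are equal, since both are induced by \(\delta_1\), \(\chi\) and \(\delta_2\).
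\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Up to homotopy, \(p\colon\B\aut_F(M)\to\B\aut^+(M)\) is a covering with finitely many sheets.
  The composite of \(p^*\) with the transfer is multiplication by the number of sheets, so \(p^*\) is injective on rational cohomology.
  By Theorem~\ref{thm:space}, \(\varphi^*p^*\) is injective as well, and it factors as
  \[
    \HH^*(\B\aut^+(M);\QQ)\lra\HH^*(\B\Diff^+(M);\QQ)\lra\HH^*(X;\QQ).
  \]
  Hence the first of these two maps is injective.
\end{proof}

We end with a strengthening that comes from the same argument.

\begin{corollary}\label{cor:covers}
  The map \(\B\Diff^+(M)\to\B\aut^+(M)\) is injective on cohomology with coefficients in any local system of rational vector spaces on \(\B\aut^+(M)\).
  In particular, its pullback to any covering space of \(\B\aut^+(M)\) is injective on rational cohomology.
\end{corollary}
\begin{proof}
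  The transfer is also defined for local coefficients, so the preceding proof applies unchanged.
  For the second statement, the rational cohomology of a covering space is the cohomology of the base with coefficients in the local system of \(\QQ\)-valued functions on the fibres.
  This identification is compatible with pullback.
\end{proof}

\begin{remark}
  Applied to the covers on which the monodromy on \(\HH_n(M;\ZZ)\) lies in a prescribed subgroup, Corollary~\ref{cor:covers} recovers the variant of Theorem~\ref{thm:main} proved in~\cite[\S8]{MF}.
  That variant is the only information about diffeomorphism groups used in the proof of the detection theorem of~\cite[\S9]{MF}.
\end{remark}

\begin{thebibliography}{Mor87}

\bibitem[BZ22]{BZ}
A.~Berglund and T.~Zeman, \emph{Algebraic models for classifying spaces of fibrations}, arXiv:2203.02462.

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

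\bibitem[GJ99]{GJ}
P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem[Mat76]{Mather}
M.~Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. 28 (1976), 225--263.

\bibitem[MF26]{MF}
J.~McGarry-Furriol, \emph{Rational characteristic classes of bundles with fibre a product of spheres}, arXiv:2604.27948.

\bibitem[Mor87]{Morita}
S.~Morita, \emph{Characteristic classes of \(T^2\)-bundles}, in: Homotopy theory and related topics, Adv. Stud. Pure Math. 9, 1987.

\bibitem[San47]{Sanov}
I.~N.~Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR 57 (1947), 657--659.

\bibitem[Ser51]{Serre}
J.-P.~Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.

\bibitem[Ste51]{Steenrod}
N.~Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

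\bibitem[Wal62]{Wall}
C.~T.~C.~Wall, \emph{Killing the middle homotopy groups of odd dimensional manifolds}, Trans. Amer. Math. Soc. 103 (1962), 421--433.

\end{thebibliography}

\end{document}
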